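\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Gibbs measure for the fractional gKdV]{Invariance of the Gibbs measure for the periodic fractional gKdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a global flow on the support of the Gibbs measure for
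$\partial_tu=\partial_x(|D|^\alpha u+f(u))$ on the circle, and prove that the measure is invariant. The result holds for all $\frac32<\alpha\le2$ and every polynomial $f$ that is defocusing or $L^2$-subcritical. For the quartic equation this range is optimal up to the endpoint, because no Gibbs measure exists for $\alpha<\frac32$. We apply a second iteration and random matrix estimates to the linearized equation, along a path of measure-preserving flows that joins two Galerkin approximations.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the periodic fractional generalized Korteweg--de Vries equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_tu=\partial_x\big(|D|^\alpha u+f(u)\big),\qquad x\in\T,\ t\in\R,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
also called the dispersion generalized Benjamin--Ono equation with general nonlinearity. Here $\T=\R/2\pi\mathbb Z$ carries the normalized measure, $1<\alpha\le2$, and $f=F'$ for a real polynomial $F$ of degree $d_0\ge3$. Solutions are real and have mean zero. The case $\alpha=2$ is gKdV, and $\alpha=1$ would give the generalized Benjamin--Ono equation.

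The flow of \eqref{eq} formally conserves the mass $\|u\|_2^2$ and the Hamiltonian
\[
H(u)=\frac12\int_\T\big||D|^{\frac\alpha2}u\big|^2+\int_\T F(u).
\]
One therefore expects it to preserve the Gibbs measure
\begin{equation}\label{gibbs}
d\mu=Z^{-1}\one_{\{\|u\|_2\le B\}}\,e^{-\int F(u)}\,d\rho ,
\end{equation}
where $\rho$ is the law of
\[
u_0^\omega=\sum_{n\ne0}\frac{g_n(\omega)}{|n|^{\alpha/2}}e^{inx}.
\]
The $g_n$, $n\ge1$, are independent standard complex Gaussians, and $g_{-n}=\overline{g_n}$. Throughout the paper,
\[
s=\frac{\alpha-1}{2}.
\]
A sample of $\rho$ lies in $C^r(\T)$ for all $r<s$, but not in $H^s(\T)$.

For $\alpha=2$ the problem is well understood. Bourgain \cite{B94} proved invariance for KdV and mKdV, Richards \cite{R} treated the gauged quartic equation, and Chapouto and Kishimoto \cite{CK} treated all powers by working in Fourier--Lebesgue spaces. For quadratic $f$ and $\frac32<\alpha<2$, the deterministic theory of Molinet and Vento \cite{MV} and Schippa \cite{Sch} reaches the support of $\mu$. The Benjamin--Ono equation was treated by Deng \cite{D}.

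When $\alpha<2$ and $\deg f\ge3$, the local theory of Molinet and Tanaka \cite{MT} requires data in $H^r$ with $r\ge1-\frac\alpha4>\frac12$, well above the regularity of $\mu$. Compactness arguments such as those of \cite{BTT,ORT} give stationary solutions on an enlarged probability space, but do not show that these are determined by their data. To our knowledge, no flow on the support of $\mu$ has been constructed for any $\alpha<2$ and any $f$ of degree at least three.

We construct this flow under the hypothesis
\begin{equation}\label{hyp}
\tfrac32<\alpha\le2,\qquad\text{and either $F$ is bounded below or $d_0<2\alpha+2$.}
\end{equation}
In \eqref{gibbs} we allow any $B\in(0,\infty)$, and also $B=\infty$ if $F$ is bounded below. For an integer $S\ge1$, let $\Pi_S$ be the projection onto the frequencies $0<|n|\le S$, and let $E_S$ be its range in the real functions. Let $u^S$ solve the Galerkin system
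\begin{equation}\label{gal}
\partial_tu^S=\partial_x\big(|D|^\alpha u^S+\Pi_Sf(u^S)\big),\qquad u^S(0)=\Pi_Su_0 .
\end{equation}

\begin{theorem}[Almost sure global well-posedness]\label{thm1}
Assume \eqref{hyp}. For $\rho$-almost every $u_0$, the sequence $u^S$ converges to a global distributional solution $u$ of \eqref{eq}, which belongs to $C(\R;C^r(\T))$ for all $0<r<s$. For each such $r$ there is $\eta>0$ such that, for all $T$ and $S$,
\[
\sup_{|t|\le T}\|u^S(t)-u(t)\|_{C^r}\le C(u_0,T,r)\,S^{-\eta}.
\]
\end{theorem}

We write $\Phi_tu_0=u(t)$.

\begin{theorem}[Invariance of the Gibbs measure]\label{thm2}
Assume \eqref{hyp}. Then $\Phi_t$ preserves $\mu$ for every $t\in\R$. For all $t,t'\in\R$ we have $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$ $\mu$-almost everywhere.
\end{theorem}

For the nonlinearity studied in \cite{R}, this settles the problem for every non-critical dispersion.

\begin{corollary}[The quartic equation]\label{cor}
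Let $f(u)=\pm u^4$ and $0<B<\infty$. If $\frac32<\alpha\le2$, then Theorems \ref{thm1} and \ref{thm2} apply. If $1<\alpha<\frac32$, then $Z=\infty$ in \eqref{gibbs}, and there is no Gibbs measure.
\end{corollary}

\begin{remark}
As in \cite{DNY1}, the solution is unique in the sense that it is the limit of the full sequence of Galerkin approximations. We do not claim uniqueness among all distributional solutions.
\end{remark}

\begin{remark}
For defocusing or cubic $f$, the measure also exists when $1<\alpha\le\frac32$. We prove nothing in that range, nor at the endpoint $\alpha=\frac32$ of Corollary \ref{cor}.
\end{remark}

\subsection{Background}

Gibbs measures for dispersive equations were introduced by Lebowitz, Rose and Speer \cite{LRS}. Bourgain \cite{B94} showed that invariance of their truncations can take the place of a conservation law, and in \cite{B96} he used random matrix bounds to go below the deterministic theory. Deng, Nahmod and Yue developed these bounds into a general theory \cite{DNY1,DNY2}. Weak dispersion has been studied for Schr\"odinger equations, most recently in \cite{WYZZ}. There the nonlinearity contains no derivative.

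In \eqref{eq}, an interaction between frequency $N$ and frequency $1$ costs a factor $N$ and has modulation $N^\alpha$. An $X^{s,1/2}$ estimate recovers only $N^{\alpha/2}$. This is enough when $\alpha=2$, as in \cite{B94,R,CK}, and not when $\alpha<2$. Picard iteration fails already for quadratic $f$ \cite{H}.

\subsection{The second iteration for the linearized equation}

Our starting point is the method of Richards \cite{R}, which builds on \cite{B96,B97}. Frequency space is divided according to the size of the modulation. Where the modulation is small, one uses the randomness of the data through matrix norm estimates. Where it is large, one substitutes the equation into itself a second time.

We apply this division to the energy identity for the \emph{linearized} equation, in a Sobolev space $H^{-\sigma}$ with $\sigma$ just below $s$. The symmetry of that identity removes the derivative from the worst low-high interaction. The second iteration then takes the form of a correction to the energy, as in the normal form and modified energy methods of \cite{Sh,BIT}. Modified energies for linearized equations in negative Sobolev spaces were used for deterministic Benjamin--Ono models in \cite{IT,AL}. The outcome is a growth rate controlled by the norms of explicit matrices, which depend only on the solution \emph{at one time}.

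\subsection{Global-in-time solutions}

We join two Galerkin systems by a path of equations, each with its own invariant measure. The derivative of the solution along the path solves a forced linearized equation. Invariance bounds its growth rate by Gaussian computations at every time and at every point of the path. No local theory is needed. The use of bounds on the transported measure to control the stability of a flow is familiar from \cite{CDL,AF}.

\subsection{The gauge transformation}

As in \cite{R}, we remove a translation. If $v^S$ solves
\begin{equation}\label{gauged}
\partial_tv^S=\partial_x\Big(|D|^\alpha v^S+\Pi_Sf(v^S)-v^S\!\int_\T f'(v^S)\Big),\qquad v^S(0)=\Pi_Su_0,
\end{equation}
then
\begin{equation}\label{ungauge}
u^S(x,t)=v^S\Big(x+\int_0^t\!\!\int_\T f'(v^S),\,t\Big).
\end{equation}
We expand the nonlinearity of \eqref{gauged} in Hermite polynomials whose variance is the conserved mass, a device taken from \cite{DNY1}. This cancels all simple pairings of frequencies.

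\smallskip

Section \ref{S2} collects Gaussian and counting estimates. Section \ref{S3} states the main nonlinear estimate. Section \ref{S4} applies it to the linearized flow, and Section \ref{S5} proves the results stated above. The nonlinear estimate is proved in Section \ref{S6}.

\section{Linear estimates}\label{S2}

We write $u=\sum_{n\neq0}u_ne^{inx}$ and $\omega(n)=n|n|^\alpha$, so that the linear flow is $\dot u_n=i\omega(n)u_n$. For $N\in\{1,2,4,\dots\}$, the notation $|n|\approx N$ means $N/2<|n|\le N$, and $\Delta_N$ is the sharp projection onto these frequencies. Matrices carry the $\ell^2$ operator norm. Constants may depend on $\alpha$, $F$ and on small fixed parameters.

For $p<\infty$ and $\varepsilon>0$, a standard Gaussian estimate gives
\begin{equation}\label{sup}
\big\|\,\|\Delta_N\Pi_Su\|_\infty\big\|_{L^p(\rho)}\lesssim_{p,\varepsilon}N^{-s+\varepsilon},
\end{equation}
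uniformly in $S$. We also use Fernique's theorem in $C^r$ for $r<s$, and the bound $\|\Pi_Su\|_{C^r}\lesssim\|u\|_{C^{r'}}$ for $0\le r<r'<1$.

The next lemma is a form of the random tensor estimate of \cite{DNY2}; see also \cite{Br}. Colons denote the Wick product.

\begin{lemma}\label{rmt}
Let $h(n,n',l_1,\dots,l_e)$ be deterministic and supported where all indices are at most $N$ in modulus. For $p<\infty$ and $\varepsilon>0$, the matrix
$\sum_lh(n,n',l)\,{:}g_{l_1}\cdots g_{l_e}{:}$ has norm in $L^p(\rho)$ at most
\[
C_{e,p,\varepsilon}\,N^\varepsilon\max_{X\sqcup Y=\{1,\dots,e\}}\|h\|_{(n,l_X),(n',l_Y)} .
\]
The last norm is that of $h$ as a matrix with rows $(n,l_X)$ and columns $(n',l_Y)$.
\end{lemma}

\begin{proof}
Write $g=e^{-1/2}(g^{(1)}+\dots+g^{(e)})$ with independent copies $g^{(a)}$ of $g$; here $e$ is the number of factors. The conditional expectation of $\prod_ag^{(a)}_{l_a}$ given $g$ is a constant multiple of ${:}\prod_ag_{l_a}{:}$. By Jensen's inequality it suffices to treat $\prod_ag^{(a)}_{l_a}$. We may also fix the sign of each $l_a$.

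For independent standard Gaussians $\gamma_l$ and matrices $A_l$ of dimensions at most $J$, the matrix Khintchine inequality \cite{Tr} states that
\[
\Big\|\,\big\|\sum\gamma_lA_l\big\|\,\Big\|_{L^p}\lesssim_p\sqrt{\log(2J)}\,
\max\Big(\big\|\sum A_lA_l^*\big\|,\big\|\sum A_l^*A_l\big\|\Big)^{\frac12}.
\]
The two quantities on the right are the norms of the matrices obtained by adjoining $l$ to the column index or to the row index. Apply this to $g^{(1)},\dots,g^{(e)}$ in turn, conditioning each time on the remaining families.
\end{proof}

We recall that for nonzero integers with $x+y+z=0$,
\begin{equation}\label{three}
|\omega(x)+\omega(y)+\omega(z)|\sim\max(|x|,|y|,|z|)^\alpha\min(|x|,|y|,|z|).
\end{equation}

\begin{lemma}\label{count}
Let $I$ be an interval of length $\Lambda$, let $\ell\in\mathbb Z$ and $A\ge2$. Consider integer pairs with $x+y=\ell$, $\max(|x|,|y|)\sim A$ and $\omega(x)+\omega(y)\in I$.
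\begin{enumerate}[(a)]
\item At most $C(1+\Lambda/(JA^{\alpha-1}))$ of them satisfy $||x|-|y||\ge J$. For pairs with $xy\le0$ and $\ell\ne0$, one may take $J=|\ell|$.
\item At most $C(1+(\Lambda/A^{\alpha-1})^{1/2})$ of them satisfy $xy>0$.
\end{enumerate}
Moreover:
\begin{enumerate}[(c)]
\item If $\Lambda\lesssim A^\alpha$, there are $O(A\log A)$ triples with $|x|\lesssim A$, $|y|\sim|y'|\sim A$, $x+y+y'=\ell$ and $\omega(x)+\omega(y)+\omega(y')\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\omega(x)+\omega(\ell-x)$ has modulus comparable to $||x|-|y||A^{\alpha-1}$, and the relevant $x$ lie in $O(1)$ intervals. This gives (a). If $xy>0$, then $O(1+J)$ pairs have $||x|-|y||<J$. Optimizing in $J$ gives (b).

For (c), suppose first that two entries have nonpositive product. Fixing the third entry fixes their sum $\ell'$. By (a), the count is $\lesssim A+\sum_{0<|\ell'|\lesssim A}(1+A/|\ell'|)$. Now suppose that all signs agree and that the largest difference of two entries is comparable to $J\ge1$. Each entry is within $O(J)$ of $\ell/3$. Fixing the middle entry and applying (a) to the other two gives $O(J(1+A/J))=O(A)$ triples. Sum over dyadic $J$.
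\end{proof}

\section{Nonlinear estimates}\label{S3}

Define Hermite polynomials and coefficients $b_d$ by
\[
\He_d(x;m)=e^{-\frac m2\partial_x^2}x^d,\qquad
F_m(x)=e^{\frac m2\partial_x^2}F(x)=\sum_{d=0}^{d_0}b_d(m)x^d .
\]
Each $b_d$ is a polynomial. For $m\ge0$ we have $F_m(x)=\E F(x+\sqrt m\,\gamma)$, with $\gamma$ a standard real Gaussian. On $E_S$ set
\[
P_d(u)=\int_\T\He_d\big(u;\|u\|_2^2\big),
\]
and let $\nabla$ denote the $L^2$ gradient.

Call a tuple of integers \emph{admissible} if it sums to zero and, whenever two nonzero entries sum to zero, a third entry has the same modulus as these two.

\begin{lemma}\label{alg}
Let $u\in E_S$.
\begin{enumerate}[(a)]
\item For every $m$, $\ \sum_{d\ge3}b_d(m)P_d(u)=\int F_{m-\|u\|_2^2}(u)-b_0(m)$.
\item For $m=\|u\|_2^2$, $\ \sum_{d\ge3}b_d(m)\,\partial_x\nabla P_d(u)=\partial_x\big(\Pi_Sf(u)-u\int f'(u)\big)$.
\item $P_d(u)=\sum_{k_1+\dots+k_d=0}p(k)\,u_{k_1}\cdots u_{k_d}$, where $p$ is real, symmetric, bounded and supported on admissible tuples. The associated symmetric multilinear form is bounded by $C\|v_1\|_2\|v_2\|_2\prod_{i\ge3}\|v_i\|_\infty$.
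\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_0=1$, $P_1=P_2=0$ and $\sum_db_d(m)\He_d(x;m')=F_{m-m'}(x)$. This gives (a). Since $\partial_m\He_d=-\frac12\partial_x^2\He_d$,
\[
\nabla P_d(u)=\Pi_S\He_d'(u;m)-u\int\He_d''(u;m),\qquad m=\|u\|_2^2,
\]
which gives (b).

For (c), use $\He_d(x;m)=\sum_\pi(-m)^{|\pi|}x^{d-2|\pi|}$, where $\pi$ runs over the partial matchings of $\{1,\dots,d\}$. Thus
\[
p(k)=\sum_\pi(-1)^{|\pi|}\prod_{\{i,j\}\in\pi}\one_{\{k_i+k_j=0\}}.
\]
Suppose $k_i+k_j=0$ and no other entry has modulus $|k_i|$. Then adding or deleting the edge $\{i,j\}$ pairs off the nonzero terms with opposite signs, so $p(k)=0$. Each matching contributes a product of integrals of products, and H\"older's inequality gives the last claim.
\end{proof}

A \emph{block} $\bN=(N_1,N_2;M_1,\dots,M_r)$ is the set of admissible tuples $(n,n',k_1,\dots,k_r)$ with
\[
|n|\approx N_1,\qquad|n'|\approx N_2,\qquad|k_i|\approx M_i,\qquad 1\le r\le d_0 .
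\]
We also allow \emph{degenerate} blocks, in which $n'=0$, $N_2=1$ and $r\ge2$. These will carry the forcing terms. After relabeling, $N_1\ge N_2$ and $M_1\ge\dots\ge M_r$. Put
\begin{gather*}
N=\max(N_1,M_1),\qquad\kappa=\min(N_1,M_1)\,(N_2/N_1)^s,\\
\Omega=\omega(n)+\omega(n')+\omega(k_1)+\dots+\omega(k_r).
\end{gather*}

\begin{proposition}[Probabilistic nonlinear estimate]\label{main}
Let $\frac32<\alpha\le2$. There is $c=c(\alpha)>0$ with the following property. Let $h$ be a deterministic function on a block, with
\[
|h|\le\frac{\kappa}{N+|\Omega|}.
\]
Let $v^{(i)}=u$ for all $i$, with at most one exception. For the exceptional index, let
\begin{equation}\label{comp}
v^{(i)}_k=\frac kN\sum_{\substack{l_1+\dots+l_e=k\\|l_a|\approx L_a}}\chi(l)\,u_{l_1}\cdots u_{l_e},
\end{equation}
where $e\le d_0$ and $\chi$ is deterministic with $|\chi|\le1$. Let $N'$ be the maximum of $N$ and the $L_a$. Then the matrix
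\[
\mathcal H_{nn'}(u)=\sum_kh(n,n',k)\,v^{(1)}_{k_1}\cdots v^{(r)}_{k_r}
\]
satisfies $\big\|\,\|\mathcal H\|\,\big\|_{L^p(\rho)}\lesssim_pN^{-1}(N')^{-c}$ for all $p<\infty$.
\end{proposition}

The factor \eqref{comp} is the one produced by the second iteration. The proof is given in Section \ref{S6}.

\section{Stability of the truncated flows}\label{S4}

Assume \eqref{hyp}. Fix $0<\delta<\min(c/7,s/4)$ and put $\sigma=s-2\delta$. Fix $A,T\ge1$, and let
\[
\cK=\{u_0:\|u_0\|_{C^\sigma}\le A\}.
\]
From now on constants may depend on $\delta$, $A$ and $T$. Let $R$ be dyadic and let $R<S\le2R$.

\subsection{A path of equations}

Given $u_0$, set $m=\|\Pi_Su_0\|_2^2$ and $m_R=\|\Pi_Ru_0\|_2^2$. For $u\in E_S$ define
\[
P^\theta(u)=
\begin{cases}
\displaystyle\sum_{d\ge3}b_d\big(m_R+\theta(m-m_R)\big)P_d(\Pi_Ru),&0\le\theta\le1,\\[3mm]
\displaystyle\sum_{d\ge3}b_d(m)\big[(2-\theta)P_d(\Pi_Ru)+(\theta-1)P_d(u)\big],&1\le\theta\le2.
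\end{cases}
\]
The numbers $m$ and $m_R$ are treated as constants. Let $u^\theta$ solve
\begin{equation}\label{path}
\partial_tu^\theta=\partial_x\big(|D|^\alpha u^\theta+\nabla P^\theta(u^\theta)\big),\qquad u^\theta(0)=\Pi_Su_0 .
\end{equation}
This is a Hamiltonian system with a translation invariant Hamiltonian. It therefore conserves $\|u^\theta\|_2$, and its solutions are global. For $\theta\le1$ the modes above $R$ evolve linearly, and $\|\Pi_Ru^\theta\|_2$ is conserved as well. By Lemma \ref{alg}(b),
\begin{equation}\label{ends}
u^{\theta=2}=v^S,\qquad \Pi_Ru^{\theta=0}=v^R .
\end{equation}
For $u_0\in\cK$ we have $\|u^\theta\|_2\le A$ and $m-m_R\lesssim R^{-2\sigma}$.

\subsection{The controlling norms}

Let $a(n)=n|n|^{-2\sigma}$. On a block, with all frequencies restricted to modulus at most $S$, define
\[
q=\big(a(n)+a(n')\big)|n|^\sigma|n'|^\sigma\,p(n,n',k).
\]
On a degenerate block put $q=a(n)|n|^\sigma p(n,k)$. In both cases
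\begin{equation}\label{qbound}
|q|\lesssim\min(N_1,M_1)(N_2/N_1)^\sigma\le N^{2\delta}\kappa .
\end{equation}
Indeed, if $M_1\ll N_1$, then $|n+n'|\lesssim M_1$, and $|a(n)+a(n')|\lesssim M_1N_1^{-2\sigma}$ because $a$ is odd. Otherwise we use $|a(n)|+|a(n')|\lesssim N_1^{1-2\sigma}$.

Define matrices indexed by $(n,n')$:
\[
Q_\bN=\sum_kq\prod_iu_{k_i},\qquad
Q^\flat_\bN=\sum_{|\Omega|\le N}q\prod_iu_{k_i},\qquad
C_\bN=\sum_{|\Omega|>N}\frac q\Omega\prod_iu_{k_i}.
\]
For $\bL=(L_1,\dots,L_e)$ with $2\le e<d_0$, let $C_{\bN,i,\bL}$ be obtained from $C_\bN$ by replacing $u_{k_i}$ with
\[
k_i\sum_{\substack{l_1+\dots+l_e=k_i\\|l_a|\approx L_a}}p(-k_i,l)\,u_{l_1}\cdots u_{l_e}.
\]
For dyadic $J\le2R$ and $u\in E_S$, let $\cN_J(u)$ be the maximum of the following quantities:
\begin{itemize}
\item $J^{s-\delta}\|\Delta_Ju\|_\infty$;
\item $J^{4\delta}\|Q^\flat_\bN(u)\|$ and $J^{1+4\delta}\|C_\bN(u)\|$, over the blocks with $N=J$;
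\item $J^{4\delta}\|C_{\bN,i,\bL}(u)\|$, over all $(\bN,i,\bL)$ with $N'=J$.
\end{itemize}
There are $O((\log2J)^C)$ such quantities. By \eqref{sup}, \eqref{qbound}, Proposition \ref{main} and $7\delta<c$,
\begin{equation}\label{Nmom}
\|\cN_J(\Pi_Su)\|_{L^p(\rho)}\lesssim_pJ^{-\delta/2}\qquad(p<\infty).
\end{equation}
Each quantity is the norm of a polynomial in $\Pi_Ju$, and for $J\le R$ it does not depend on $S$. Hence there is $C_0=C_0(d_0)$ such that
\begin{equation}\label{Nlip}
|\cN_J(u)-\cN_J(\tilde u)|\lesssim J^{C_0}\|\Pi_J(u-\tilde u)\|_2\qquad\text{if }\|u\|_2,\|\tilde u\|_2\le A.
\end{equation}

\subsection{The linearized equation}

\begin{proposition}\label{lin}
Let $u_0\in\cK$, $\theta\ne1$ and $K\ge2$. Suppose that $\cN_J(u^\theta(t))\le K$ for all $J\le2R$ and $|t|\le T$. Then
\[
\sup_{|t|\le T}\|\partial_\theta u^\theta(t)\|_{H^{-\sigma}}\le e^{CK^C}R^{-\delta}.
\]
\end{proposition}

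\begin{proof}
Write $u=u^\theta$ and $w=\partial_\theta u^\theta$. Then $w(0)=0$ and
\[
\partial_tw=\partial_x\big(|D|^\alpha w+\nabla^2P^\theta(u)w+\nabla(\partial_\theta P^\theta)(u)\big).
\]
Expand $P^\theta$ and $\partial_\theta P^\theta$ in dyadic pieces of the $P_d$. The coefficients are constant in time, and those of $P^\theta$ are bounded. In $\partial_\theta P^\theta$, a piece with largest size $N$ has coefficient $O((N/R)^\delta)$. For $\theta<1$ this holds because $m-m_R\lesssim R^{-\delta}$. For $\theta>1$ it holds because only pieces with $N=2R$ occur.

Set $z_n=|n|^{-\sigma}w_n$ for $n\ne0$, and adjoin the constant coordinate $z_0=R^{-\delta}$. Then $\dot z_n=i\omega(n)z_n+y_n$ with $y_0=0$. We claim that
\begin{equation}\label{ybound}
\|\Delta_Jy\|_{\ell^2}\lesssim JK^C\|z\|_{\ell^2}.
\end{equation}
By Lemma \ref{alg}(c), a piece of $\nabla^2P^\theta$ with input size $J'$ and output size $J$ has norm on $H^{-\sigma}$ at most
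\[
CK^C(J'/J)^\sigma\prod_iM_i^{-s+\delta}.
\]
If $J'\gg J$ then $M_1\gtrsim J'$. Since $\sigma<s-\delta$, these bounds are summable in $J'$ and the $M_i$. In the forcing term the largest input has size comparable to $N$, so the same lemma bounds that term in $L^2$ by $CK^CR^{-\delta}$. This proves \eqref{ybound}.

We now differentiate $\|z\|^2$. The dispersive term does not contribute. Since $p$ is symmetric, we may symmetrize the Hessian term in $(n,n')$, and we obtain
\[
\frac d{dt}\|z\|^2=\sum_\bN i\gamma_\bN\,Q_\bN[z,z],\qquad Q[z,z]:=\sum_{n,n'}Q_{nn'}z_nz_{n'} .
\]
The $\gamma_\bN$ are real constants with $|\gamma_\bN|\lesssim N^\delta$. The degenerate blocks come from the forcing, and the factor $R^{-\delta}$ in their coefficients is supplied by $z_0$.

Choose $N_0\sim K^{C}$ so large that
\[
\sum_{N>N_0}|\gamma_\bN|\,\|C_\bN\|\lesssim K\sum_{N>N_0}N^{-1-3\delta}
\]
is at most $\frac12$; both sums run over blocks. Then the modified energy
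\[
\mathcal E=\|z\|^2-\operatorname{Re}\sum_{N>N_0}\gamma_\bN C_\bN[z,z]
\]
is comparable to $\|z\|^2$. Substituting the equations for $u$ and $z$ gives
\[
\frac d{dt}C_\bN[z,z]=i(Q_\bN-Q_\bN^\flat)[z,z]+C_\bN[y,z]+C_\bN[z,y]+\sum_{i,\bL}O(1)\,C_{\bN,i,\bL}[z,z].
\]
The first term cancels the part of $\frac d{dt}\|z\|^2$ with $N>N_0$ and $|\Omega|>N$. By the hypothesis and \eqref{ybound},
\begin{align*}
|Q^\flat_\bN[z,z]|+|C_\bN[y,z]|+|C_\bN[z,y]|&\lesssim K^CN^{-4\delta}\|z\|^2,\\
|C_{\bN,i,\bL}[z,z]|&\le K(N')^{-4\delta}\|z\|^2 .
\end{align*}
These bounds remain summable after multiplication by $N^\delta$. The blocks with $N\le N_0$ contribute $O(N_0^C\|z\|^2)$, because $\|u\|_2\le A$. Hence $|\dot{\mathcal E}|\lesssim K^C\mathcal E$. Since $\mathcal E(0)\sim R^{-2\delta}$, Gronwall's inequality completes the proof.
\end{proof}

\section{Global well-posedness and invariance of the Gibbs measure}\label{S5}

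\subsection{Construction of the Gibbs measure}

\begin{lemma}\label{dens}
Assume \eqref{hyp}, and let $B<\infty$. The functions
\[
\one_{\{\|\Pi_Su\|_2\le B\}}\exp\Big(-\int F_\tau(\Pi_Su)\Big),\qquad S\ge1,\quad0\le\tau\le B^2,
\]
are dominated by one function that lies in every $L^p(\rho)$, $p<\infty$.
\end{lemma}

\begin{proof}
If $F$ is bounded below, then $F_\tau\ge\inf F$. Otherwise $d_0-2<2\alpha=2(1+2s)$, and we choose $r<r'<s$ with $\beta:=(d_0-2)/(1+2r)<2$. For mean zero $v$, splitting into low and high frequencies gives
\[
\|v\|_\infty\lesssim\|v\|_2^{\frac{2r}{1+2r}}\|v\|_{C^r}^{\frac1{1+2r}}.
\]
On the support of the cutoff we therefore have
\[
\Big|\int F_\tau(\Pi_Su)\Big|\lesssim1+\|\Pi_Su\|_\infty^{d_0-2}\lesssim1+\|u\|_{C^{r'}}^\beta .
\]
Fernique's theorem applies.
\end{proof}

Thus $\mu$ is well defined. By dominated convergence, the measures
\[
d\mu_S=Z_S^{-1}\one_{\{\|\Pi_Su\|_2\le B\}}e^{-\int F(\Pi_Su)}d\rho
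\]
converge to $\mu$ in total variation, and their densities are bounded in $L^2(\rho)$. The same is true for $B=\infty$ when $F$ is bounded below.

\subsection{Invariance of the finite-dimensional measures}

\begin{lemma}\label{transfer}
For all $\theta\in[0,2]$, $t\in\R$ and measurable $\varphi\ge0$ on $E_S$,
\[
\int_\cK\varphi(u^\theta(t))\,d\rho(u_0)\lesssim\|\varphi(\Pi_Su)\|_{L^2(\rho)} ,
\]
with a constant independent of $R$, $S$, $\theta$ and $t$.
\end{lemma}

\begin{proof}
The masses on which the coefficients of $P^\theta$ depend are conserved. So $u^\theta$ is the flow of the autonomous vector field obtained from \eqref{path} by setting $m=\|u\|_2^2$ and $m_R=\|\Pi_Ru\|_2^2$.

This field is divergence free. With $m$ and $m_R$ frozen, it is Hamiltonian. The remaining terms in the divergence are the derivative of $\|u\|_2^2$ along $\partial_x\nabla\partial_mP^\theta$ and, for $\theta\le1$, the derivative of $\|\Pi_Ru\|_2^2$ along $\partial_x\nabla\partial_{m_R}P^\theta$. Both vanish, because these Hamiltonians are translation invariant and, for $\theta\le1$, depend only on $\Pi_Ru$.

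By Lemma \ref{alg}(a), $P^\theta$ differs by a conserved quantity from
\[
V_\theta(u)=\begin{cases}
\int F_{\theta(m-m_R)}(\Pi_Ru),&\theta\le1,\\
(2-\theta)\int F_{m-m_R}(\Pi_Ru)+(\theta-1)\int F(u),&\theta\ge1.
\end{cases}
\]
By Liouville's theorem the flow preserves the measure
\[
\nu_\theta=\one_{\{\|u\|_2\le A\}}\,e^{-V_\theta}\,(\Pi_S)_*\rho .
\]
We have $|V_\theta|\lesssim1$ on $\Pi_S\cK$, so the integral in the statement is at most $C\int\varphi\,d\nu_\theta$. Lemma \ref{dens} with $B=A$ and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Global-in-time solutions}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $K=(\log R)^{\varepsilon_1}$. We take $\varepsilon_1>0$ so small that, for large $R$, Proposition \ref{lin} with $K+2$ in place of $K$ gives the bound $R^{-\delta/2}$. Let $\varepsilon=\delta/(4C_0+4)$.

\smallskip
\emph{Step 1: one trajectory.} For $J\le R$ put $\varphi_J(t)=\cN_J(v^R(t))$. By \eqref{Nlip} and \eqref{gauged},
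\[
|\dot\varphi_J|\lesssim J^C(1+\|v^R\|_\infty)^{d_0}.
\]
Also $\sup_{|t|\le T}\varphi_J^p\le\varphi_J(0)^p+p\int_{-T}^T\varphi_J^{p-1}|\dot\varphi_J|\,dt$. By \eqref{ends}, Lemma \ref{transfer} at $\theta=0$, \eqref{Nmom} and \eqref{sup},
\[
\int_\cK\sup_{|t|\le T}\varphi_J^p\,d\rho\lesssim_pJ^{C-(p-1)\delta/2}.
\]
For large $p$ this is summable in $J$. By Chebyshev's inequality, outside a subset of $\cK$ of measure $O((\log R)^{-2})$ we have
\begin{equation}\label{good1}
\cN_J(v^R(t))\le K\qquad(J\le R,\ |t|\le T).
\end{equation}

\smallskip
\emph{Step 2: high frequencies along the path.} Let $C_1$ be a large constant. Take a grid of mesh $R^{-C_1}$ in $[0,2]\times[-T,T]$ that contains points with $\theta=0$. By Lemma \ref{transfer} and \eqref{Nmom}, for fixed $S$, $\theta$, $t$ and $J>R^\varepsilon$, the set of $u_0\in\cK$ with $\cN_J(u^\theta(t))>1$ has measure $O_p(R^{-\varepsilon\delta p/2})$. We take $p$ large and use a union bound. Outside a set of measure $O(R^{-1})$,
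\begin{equation}\label{good2}
\cN_J(u^\theta(t))\le1\quad\text{for all grid points, all $J>R^\varepsilon$ and all $S\in(R,2R]$.}
\end{equation}
The exceptional measures are summable over dyadic $R$. So for almost every $u_0\in\cK$, both \eqref{good1} and \eqref{good2} hold for all large $R$. Fix such $u_0$ and $R$.

\smallskip
\emph{Step 3: continuity in $\theta$.} Let
\[
G(\theta)=\sup_{|t|\le T}\max_J\cN_J(u^\theta(t)),
\]
a continuous function of $\theta$. Let $\theta_*\in[0,2]$, and suppose that $G\le K+2$ on $[0,\theta_*)$; this is vacuous if $\theta_*=0$. By Proposition \ref{lin},
\begin{equation}\label{close}
\|u^\theta(t)-u^{\theta'}(t)\|_{H^{-\sigma}}\le R^{-\delta/2}|\theta-\theta'|\qquad(\theta,\theta'\le\theta_*,\ |t|\le T).
\end{equation}
Let $\theta\le\theta_*$. For $J\le R^\varepsilon$, compare $u^\theta$ with $u^{\theta=0}$. By \eqref{Nlip}, \eqref{good1} and \eqref{close},
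\[
\cN_J(u^\theta(t))\le K+CJ^{C_0+1}R^{-\delta/2}\le K+1 .
\]
For $J>R^\varepsilon$, compare with a nearest grid point $(\theta',t')$ having $\theta'\le\theta$. The equation gives $\|\partial_tu^\theta\|_2\lesssim R^C$. So \eqref{Nlip}, \eqref{good2} and \eqref{close} give
\[
\cN_J(u^\theta(t))\le1+R^{C-C_1}\le2 .
\]
Hence $G\le K+1$ on $[0,\theta_*]$. By continuity, $G\le K+1$ on all of $[0,2]$, and \eqref{close} holds with $\theta_*=2$.

\smallskip
\emph{Step 4: convergence.} The modes of $u^{\theta=0}$ above $R$ have $L^2$ norm $O(R^{-\sigma})$. By \eqref{ends} and \eqref{close},
\[
\sup_{|t|\le T}\|v^S(t)-v^R(t)\|_{H^{-\sigma}}\lesssim R^{-\delta/2}\qquad(R<S\le2R).
\]
Bernstein's inequality and the bound on $G$ then give
\[
\|\Delta_J(v^S-v^R)\|_\infty\lesssim\min\big(JR^{-\delta/2},\,KJ^{-s+\delta}\big).
\]
So $v^S-v^R=O(R^{-\eta})$ in $C([-T,T];C^\sigma)$ for some $\eta>0$. Summing over dyadic $R$, we see that $v^S$ converges in this space at a polynomial rate.

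The shifts in \eqref{ungauge} therefore converge at a polynomial rate. It follows that $u^S$ does too, in $C([-T,T];C^r)$ for each $r<\sigma$. Uniform convergence lets us pass to the limit in \eqref{gal}. Finally, let $A,T\to\infty$ and $\delta\to0$ along sequences.
\end{proof}

\subsection{Invariance of the Gibbs measure}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\Phi^S_tu_0=u^S(t)$. The system \eqref{gal} is Hamiltonian and conserves the mass, so it preserves $(\Pi_S)_*\mu_S$. For bounded continuous $\varphi$ on $C(\T)$ we thus have
\[
\int\varphi(\Phi^S_tu)\,d\mu_S=\int\varphi(\Pi_Su)\,d\mu_S .
\]
By Theorem \ref{thm1} and convergence in total variation, $\int\varphi(\Phi_tu)\,d\mu=\int\varphi\,d\mu$.

For the group property, put $Y_S=\Phi^S_{t'}u+(1-\Pi_S)u$. If $u$ has law $\mu_S$, then so does $Y_S$. Also $\Phi^S_{t+t'}u=\Phi^S_tY_S$, and $Y_S\to\Phi_{t'}u$ in $C(\T)$ almost surely. Since $\Phi^S_t\to\Phi_t$ almost surely and $\mu_S\to\mu$ in total variation, we have $\Phi^S_tY_S-\Phi_tY_S\to0$ in $\mu$-probability.

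By Lusin's theorem, $\Phi_t$ is continuous on compact sets of $\mu$-measure arbitrarily close to one. For large $S$, both $Y_S$ and $\Phi_{t'}u$ lie in such a set with probability close to one. Hence $\Phi_tY_S\to\Phi_t\Phi_{t'}u$ in $\mu$-probability, and $\Phi_{t+t'}u=\Phi_t\Phi_{t'}u$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $d_0=5$, and $5<2\alpha+2$ exactly when $\alpha>\frac32$. For $\alpha<\frac32$ we use the scaling argument of \cite{LRS}. Choose a mean zero $\psi\in C_c^\infty(-1,1)$ with $\int F(\psi)<0$ and $\|\psi\|_2\le B/2$. Put $\psi_\lambda=\lambda^{1/2}\psi(\lambda\,\cdot)$.

The symmetric set $U=\{\|u\|_\infty\le\min(1,B/2)\}$ has positive $\rho$-measure. On $\psi_\lambda+U$, the mass constraint holds and $\int F\le-c\lambda^{3/2}+C\lambda$. The Cameron--Martin formula and Jensen's inequality give $\rho(\psi_\lambda+U)\ge e^{-C\lambda^\alpha}\rho(U)$. Letting $\lambda\to\infty$ shows that $Z=\infty$.
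\end{proof}

\section{Proof of nonlinear estimates}\label{S6}

In this section we prove Proposition \ref{main}. The constants implicit in $\ll$ are small, depend on $\alpha$ and $d_0$, and are chosen in the order in which they appear. We will use
\[
2-\alpha=1-2s<\tfrac12,\qquad s>\tfrac14,\qquad N_*:=N^{\frac\alpha{\alpha+1}}\ge N^{\frac35}.
\]

\subsection{Setup}

Call the index $i$ \emph{composite} if $v^{(i)}$ has the form \eqref{comp}, and \emph{simple} otherwise. The \emph{leaves} are the frequencies of the individual factors of $u$. These are the $k_i$ with $i$ simple, together with the $l_a$. We call $n,n',k_1,\dots,k_r$ the \emph{entries}.

By Wick's formula, the product of the factors of $u$ is a sum over partial matchings of the leaves. A matched pair contributes $|l|^{-\alpha}\one_{\{l+l'=0\}}$. The unmatched, or \emph{free}, leaves contribute a Wick product of Gaussians with weights $|l|^{-\alpha/2}$.

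We fix a matching and restrict to $N+|\Omega|\sim\Lambda$. There are $O(\log2N)$ dyadic values of $\Lambda\gtrsim N$. In view of Lemma \ref{rmt}, we also fix a division of the free leaves into a \emph{row side}, which goes with $n$, and a \emph{column side}, which goes with $n'$. Let $\cT$ be the norm of the resulting deterministic matrix. It suffices to show that
\begin{equation}\label{goal}
\cT\lesssim N^{-1-c_1}(N/N')^s
\end{equation}
for some $0<c_1=c_1(\alpha)\le s$.

We use Schur's test: $\cT^2$ is at most the largest absolute row sum times the largest absolute column sum. Each of these sums runs over one side and over the matched pairs, with the other side fixed. The relation $n+n'+\sum k_i=0$ determines $n$ or $n'$ from the other variables.

Suppose first that every leaf runs over its whole dyadic range. A free leaf of size $L$ then contributes $L^{-\alpha/2}L^{1/2}=L^{-s}$ to $\cT$, and a matched pair contributes $L^{-2s}$. A composite index $i$ has a leaf of size $\gtrsim M_i$, and it has a leaf of size $N'$ if $N'>N$. This gives the \emph{trivial bound}
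\begin{equation}\label{triv}
\cT\lesssim\frac{\vartheta\,\fa}{\Lambda}\Big(\frac N{N'}\Big)^s,\qquad \fa:=\kappa\prod_{i=1}^rM_i^{-s}.
\end{equation}
Here $\vartheta=M_i/N$ if $i$ is composite, and $\vartheta=1$ if there is no composite index. All later bounds improve \eqref{triv} by restricting the ranges of some variables. The factor $(N/N')^s$ is present in each of them, and we omit it.

We distinguish three types of block. When $r=1$, we read $M_2$ as $1$.
\begin{itemize}
\item \textbf{Type I:} $M_1\ll N$. Then $N_1\sim N_2\sim N$ and $\fa\lesssim M_1^{1-s}M_2^{-s}$.
\item \textbf{Type II:} $M_1\sim N$ and $M_2\ll N$. Then $N_1\sim N$ and
\[
\fa\lesssim N^{2-\alpha}(N_2/M_2)^s\prod_{i\ge3}M_i^{-s}.
\]
\item \textbf{Type III:} $M_1\sim M_2\sim N$. Then $\fa\lesssim N^{2-\alpha}$.
\end{itemize}

\subsection{Large modulation}

Consider a block of Type I with $r=1$ or $M_2\ll M_1$. By \eqref{three} and the mean value theorem, $|\Omega|\gtrsim N^\alpha M_1$. So \eqref{triv} gives $\cT\lesssim N^{-\alpha}$. In the same way, a block of Type II with $r=1$ or $M_2\ll N_2$ has $|\Omega|\gtrsim N^\alpha N_2$, and $\cT\lesssim N^{2-2\alpha}$. Both bounds imply \eqref{goal}, since $\alpha>\frac32$.

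In the remaining blocks $r\ge2$. Writing $M=M_2$, we have
\begin{equation}\label{red}
\begin{aligned}
&\text{Type I: }&&M_1\sim M\ll N,&&\fa\lesssim M^{2-\alpha};\\
&\text{Type II: }&&N_2\lesssim M\ll N,&&\fa\lesssim N^{2-\alpha}\textstyle\prod_{i\ge3}M_i^{-s};\\
&\text{Type III: }&&M\sim N,&&\fa\lesssim N^{2-\alpha}.
\end{aligned}
\end{equation}
If $\Lambda\gtrsim N^\alpha$, then \eqref{triv} again gives $\cT\lesssim N^{2-2\alpha}$. We may therefore assume that
\begin{equation}\label{small}
N\lesssim\Lambda\ll N^\alpha .
\end{equation}

In Types I and II exactly two entries have size $\sim N$. By admissibility their sum $\ell$ is nonzero, so they contribute $\sim|\ell|N^\alpha$ to $|\Omega|$. The other entries contribute $O(M^{\alpha+1})$. Thus \eqref{small} forces
\begin{equation}\label{Mlarge}
M\gtrsim N_*\ge N^{3/5},
\end{equation}
and this also holds in Type III.

\subsection{Pairings at high frequency}\label{Spair}

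Suppose that the leaf $k_j$ of a simple index $j$ with $M_j\gtrsim M$ is matched. We fix all other variables and count the possible values of $k_j$. If there are at most $\nu$ of them, then \eqref{triv} improves by the factor $\nu/M_j$. When $\nu\lesssim1$, \eqref{Mlarge} gives
\begin{equation}\label{nuone}
\cT\lesssim N^{\frac12}N^{-1}N^{-\frac35},
\end{equation}
which is acceptable.

\smallskip
\noindent$\bullet$ \textbf{CASE 1.} $k_j$ is matched with another simple leaf.

By admissibility, $|k_j|$ equals the modulus of a third entry, and that entry is fixed. So $\nu\lesssim1$.

\smallskip
\noindent$\bullet$ \textbf{CASE 2.} $k_j$ is matched with a leaf of the composite index $i$.

Now $k_i+k_j$ is fixed, and so are all the other entries. If $k_i+k_j=0$, admissibility again gives $\nu\lesssim1$. Otherwise Lemma \ref{count}(a),(b) gives $\nu\lesssim1+\Lambda/M_j^{\alpha-1}$, and trivially $\nu\lesssim M_j$. Apart from a term of the form \eqref{nuone}, we obtain
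\[
\cT\lesssim\frac{M_i}N\,\frac{\fa}{\max(N,M_j^\alpha)}.
\]
In Types I and III we have $M_i\lesssim M_j\sim M$ and $\fa\lesssim M^{2-\alpha}$. So $\cT\lesssim N^{-1}M^{3-2\alpha}$, which suffices by \eqref{Mlarge}.

Consider Type II. If $1\in\{i,j\}$, then $||k_i|-|k_j||\sim N$, and $\nu\lesssim1$ by Lemma \ref{count}(a) and \eqref{small}. Otherwise $M_i\lesssim M_j\sim M$, and one of $i,j$ is at least $3$. Then $\fa\lesssim N^{2-\alpha}M_i^{-s}$, and
\[
N\cT\lesssim\frac{N^{2-\alpha}M^{1-s}}{\max(N,M^\alpha)}\le N^{1-\alpha+\frac{1-s}\alpha}=N^{-\frac{(2\alpha-3)(\alpha+1)}{2\alpha}}.
\]
This proves \eqref{goal} in the present situation.

\subsection{Small modulation}

We may now assume that every matched simple leaf has size $\ll M$. Then each of the indices $i=1,2$ has a free leaf of size $\gtrsim M_i$. This is clear if $i$ is simple. If $i$ is composite, its matched leaves either cancel one another or have size $\ll M$, so they cannot account for $k_i$.

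Choose one such leaf for each of $i=1,2$. We say that $k_i$ \emph{lies on} the side containing that leaf. Once all other leaves are fixed, the chosen leaf and $k_i$ determine each other.

In each Schur sum we first fix all leaves other than the two chosen ones. Only those of the four entries $n,n',k_1,k_2$ that lie on the side being summed can still vary. Their sum is fixed, and $\Omega$ is confined to an interval of length $O(\Lambda)$. Let $\#_{\rm row}$ and $\#_{\rm col}$ be the largest possible numbers of solutions on the two sides. Then
\begin{equation}\label{gain}
\cT\lesssim\frac{\fa\sqrt G}\Lambda,\qquad G=\frac{\#_{\rm row}\,\#_{\rm col}}{M_1M_2}.
\end{equation}
A side containing only $n$ or only $n'$ has count at most $1$. Put
\[
\lambda=\Lambda/N\gtrsim1,\qquad\tau=\Lambda/N^\alpha=\lambda N^{1-\alpha}\le\lambda N^{-1/2}.
\]
We must show that $\fa\sqrt G\lesssim\lambda N^{-c_1}$. Since $\fa\lesssim N^{2-\alpha}$, each of the following bounds on $G$ is sufficient:
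\begin{equation}\label{suff}
\begin{aligned}
G&\lesssim N^{-1}\log N&&\Longrightarrow&\fa\sqrt G&\lesssim N^{\frac32-\alpha}\log N,\\
G&\lesssim\tau^2&&\Longrightarrow&\fa\sqrt G&\lesssim\lambda N^{3-2\alpha},\\
G&\lesssim\tau M^{-1}\log N&&\Longrightarrow&\fa\sqrt G&\lesssim\lambda N^{-\frac1{20}}\log N .
\end{aligned}
\end{equation}
The last line uses \eqref{Mlarge}.

\smallskip
\noindent$\bullet$ \textbf{CASE 3.} Type I.

The entry $k_1$ shares its side with $n$ or $n'$, which has size $N\gg M$. Once $k_2$ is fixed, Lemma \ref{count}(a) and \eqref{small} leave $O(1)$ choices for this pair. Thus $G\lesssim1/M$, and $\fa\sqrt G\lesssim M^{\frac32-\alpha}$. This suffices by \eqref{Mlarge}.

\smallskip
\noindent$\bullet$ \textbf{CASE 4.} Type III.

If $k_1$ and $k_2$ lie on the same side, Lemma \ref{count}(c) gives $G\lesssim N^{-1}\log N$. Otherwise each side consists of a pair. If the pair has sum zero, admissibility leaves $O(1)$ choices. If not, Lemma \ref{count}(a),(b) leaves $O(1+\Lambda/N^{\alpha-1})=O(N\tau)$ choices. Hence $G\lesssim\tau^2$. In both situations \eqref{suff} applies.

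\smallskip
\noindent$\bullet$ \textbf{CASE 5.} Type II.

Recall that $\ell=n+k_1$ satisfies $0<|\ell|\lesssim M$, and that $nk_1<0$.

\smallskip
\noindent$\bullet$ \textbf{CASE 5.a.} $k_1$ lies on the column side.

Since $N_2\ll N$, once $k_2$ is fixed there are $O(1)$ choices for $(n',k_1)$. So $G\lesssim1/N$.

\smallskip
\noindent$\bullet$ \textbf{CASE 5.b.} $k_1$ and $k_2$ both lie on the row side.

Distinct values of $k_2$ give distinct values of $\ell$. By Lemma \ref{count}(a),
\[
\#_{\rm row}\lesssim\sum_{0<|\ell|\lesssim M}\Big(1+\frac{N\tau}{|\ell|}\Big)\lesssim M+N\tau\log N .
\]
Hence $G\lesssim N^{-1}+\tau M^{-1}\log N$, and \eqref{suff} applies.

\smallskip
\noindent$\bullet$ \textbf{CASE 5.c.} $k_1$ lies on the row side and $k_2$ on the column side.

Lemma \ref{count}(a) gives $\#_{\rm row}\lesssim N\tau$. Therefore
\begin{equation}\label{Gcol}
G\lesssim\tau\,\#_{\rm col}/M\lesssim\tau .
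\end{equation}
Put $j=n'+k_2$, and set $M_i=0$ for $i>r$. Since $|\Omega|\ll N^\alpha$ and $|\omega(n')+\omega(k_2)|\lesssim M^\alpha|j|$, we have
\begin{equation}\label{res}
N^\alpha\le|\ell|N^\alpha\lesssim M^\alpha|j|+M_3^{\alpha+1}.
\end{equation}
As $M\ll N$, this implies $|\ell|\ll|j|+M_3$. Together with $\ell+j+k_3+\dots+k_r=0$, it shows that $|j|\lesssim M_3$, and that $|j|\sim M_3$ if $M_4\ll M_3$. Three subcases remain.

\smallskip
\emph{(i) $M_3\ll N_*$.} By \eqref{res}, $M^\alpha|j|\gtrsim N^\alpha$. Since $|j|\lesssim M_3\ll M$, the entries $n'$ and $k_2$ have opposite signs. Lemma \ref{count}(a) gives
\[
\frac{\#_{\rm col}}M\lesssim\frac1M+\frac\Lambda{|j|M^\alpha}\lesssim\frac1M+\tau .
\]
So $G\lesssim\tau/M+\tau^2$, and \eqref{suff} applies.

\smallskip
\emph{(ii) $M_3\gtrsim N_*$ and $M_4\sim M_3$.} By \eqref{red}, $\fa\lesssim N^{1/2}N_*^{-2s}\le N^{1/5}$. With \eqref{Gcol}, this gives $\fa\sqrt G\lesssim\lambda N^{-1/20}$.

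\smallskip
\emph{(iii) $M_3\gtrsim N_*$ and $M_4\ll M_3$.} Now $|j|\sim M_3$, so both $M^\alpha|j|$ and $M^{\alpha+1}$ are $\gtrsim N^\alpha$. Lemma \ref{count}(a),(b) gives
\[
\#_{\rm col}/M\lesssim M^{-1}+\tau^{1/2},\qquad G\lesssim\tau/M+\tau^{3/2}.
\]
The first term in $G$ is covered by \eqref{suff}. For the second, \eqref{red} gives $\fa\lesssim N^{1/2}N_*^{-s}\le N^{7/20}$, and
\[
\fa\,\tau^{3/4}\lesssim\lambda N^{\frac7{20}-\frac38}=\lambda N^{-\frac1{40}}.
\]

\smallskip
This establishes \eqref{goal} in all cases. Summing over $\Lambda$ and over the matchings, and applying Lemma \ref{rmt} with $\varepsilon$ small, we obtain Proposition \ref{main} with $c=c_1/2$. \qed

\end{document}
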